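\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathrm{RCA}_0}
\newcommand{\wkl}{\mathrm{WKL}}
\newcommand{\bwkl}{\mathrm{WKL}(\text{\rm w-bd})}
\newcommand{\dnr}{\mathrm{DNR}}
\newcommand{\rt}{\mathrm{RT}^2_2}
\newcommand{\wo}{\mathrm{WO}(\varepsilon_0)}
\newcommand{\iso}{\mathrm{I}\Sigma^0_1}
\newcommand{\bso}{\mathrm{B}\Sigma^0_1}
\newcommand{\ist}{\mathrm{I}\Sigma^0_2}
\newcommand{\bst}{\mathrm{B}\Sigma^0_2}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\leqT}{\leq_{\mathrm T}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
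\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\safe}{\mathrm{safe}}
\newcommand{\ord}{\mathrm{ord}}

\title[Bounded $\dnr$ functions in the presence of $\rt$]{The strength of bounded diagonally non-recursive functions in the presence of Ramsey's theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Ramsey's theorem for pairs and the existence of $k$-bounded diagonally non-recursive functions relative to all oracles, for some $k$, do not together imply weak K\"onig's lemma over $\rca$. In our model every non-standard $k$ works. This strengthens a theorem of Dorais, Hirst, and Shafer, which has $\bst$ in place of Ramsey's theorem. We also find the optimal bound in the recursion-theoretic form of their theorem and remove its hypothesis $\bst$. In a model of $\iso$, for $2\leq b\leq k$, some low $k$-bounded diagonally non-recursive function computes no $b$-bounded one if and only if $\lfloor\log_b k\rfloor$ lies above a $\Sigma^0_2$ cut.
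\end{abstract}

\maketitle

\section{Introduction}

\begin{quote}
\itshape All standard bounds are alike; each non-standard bound is non-standard in its own way \upshape(after~\cite{Tolstoy}).
\end{quote}

Much of what is known about the strength of Ramsey's theorem for pairs and two colors, $\rt$, concerns how much compactness and how much induction it provides. On the side of compactness, Seetapun showed that $\rt$ does not imply arithmetical comprehension~\cite{SS}, and Liu showed that it does not imply weak K\"onig's lemma, $\wkl$~\cite{Liu}. On the side of induction, Hirst showed that $\rt$ implies the bounding scheme $\bst$~\cite{Hirst}, and Chong, Slaman, and Yang showed that it does not imply the induction scheme $\ist$~\cite{CSY2}. Le Hou\'erou, Patey, and Yokoyama strengthened the last result to a $\Pi^1_1$-conservation theorem over $\rca+\bst$ plus the well-foundedness of $\varepsilon_0$~\cite{LPY}. The two kinds of separation use different models. Liu's is an $\omega$-model and so has full induction, while the conservation theorem adds $\wkl$ along with $\rt$.

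Bounded diagonally non-recursive functions tie compactness and induction together. Let $\dnr(k,f)$ say that there is a $k$-bounded diagonally non-recursive function relative to $f$. By an argument of Friedberg (see~\cite[Theorem~5]{Jockusch}), $\forall f\,\dnr(k,f)$ is equivalent to $\wkl$ for each standard $k\geq 2$. Answering a question of Simpson, Dorais, Hirst, and Shafer~\cite{DHS} proved that $\exists k\forall f\,\dnr(k,f)$ implies $\wkl$ over $\rca+\ist$ but not over $\rca+\bst$. Our main result is that
\[
\rca+\rt+\exists k\forall f\,\dnr(k,f)\nvdash\wkl.
\]
This contains the separation of Dorais, Hirst, and Shafer, that of Liu, and that of Chong, Slaman, and Yang. It also shows that $\rt$ does not prove the disjunction of $\wkl$ and $\ist$, nor even K\"onig's lemma for binary trees of bounded width. In our model $\forall f\,\dnr(k,f)$ holds for every non-standard $k$, which is the largest range that the failure of $\wkl$ permits.

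Our second result concerns the bound. In a model of $\bst$ with a $\Sigma^0_2$ cut below $d$, Theorem~4.1 of~\cite{DHS} produces a low $k$-bounded diagonally non-recursive function that computes no $b$-bounded one, where $\log_2k=1+\sum_{s<d}(s^2+b+1)$. We show that $k=b^d$ suffices, that $\bst$ is not needed, and that the resulting condition on $k$ and $b$ is necessary.

The proofs build on earlier methods. We make diagonally non-recursive functions with Kumabe's bushy trees~\cite{KL,AKLS,KM}, and we run the low construction along a cut as in~\cite{DHS}. We make homogeneous sets with Seetapun's disjunctions~\cite{SS} and Liu's method of intersecting partitions~\cite{Liu}. The use of a partially saturated model of cofinality $\omega$, and of a bounded enumeration of all possible extensions, comes from~\cite{CSY1,CSY2}. Handling blocks of well-foundedness requirements by natural sums comes from~\cite{LPY}. What makes these methods compatible is that we meet a non-standard block of requirements while keeping the number of parts in Liu's partitions standard. This matters because intersecting partitions with $s$ parts requires that the oracle compute no $(s+1)$-bounded diagonally non-recursive function, and in our model this can be maintained only for standard $s$.

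\section{Background}

We refer to~\cite{HP} for first-order arithmetic and to~\cite{Simpson} for reverse mathematics. As in~\cite{DHS}, $\omega$ is the set of standard numbers and $\Nb$ is the first-order model at hand, which always satisfies $\iso$. Formulas may have parameters from $\Nb$. Finite sets, strings, and trees are those coded in $\Nb$, and `infinite' means unbounded.

\subsection{Induction and cuts}

Our oracles are functions $\Nb\to\Nb$. Sets are identified with their characteristic functions, and $0$ is the constant zero oracle. An oracle $f$ is \emph{regular} if every $f\restriction n$ is coded, and it is \emph{inductive} if $\iso$ holds relative to $f$. If $f$ is inductive, then the $f$-recursive functions form a model of $\rca$. We may then use, relative to $f$, the scheme $\bso$, the $\Sigma^0_1$ and $\Pi^0_1$ least element principles, and the fact that every bounded $\Sigma^0_1$ set is coded and is completely enumerated by some stage. Conversely, a regular $f$ is inductive if every bounded $\Sigma^0_1(f)$ set is coded.

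A \emph{cut} is a non-empty initial segment of $\Nb$ closed under successor. A number $d$ \emph{bounds} the cut $I$ if $d\notin I$. Standard numbers bound no cuts, and $d$ and $d+1$ bound the same cuts.

\begin{Lemma}\label{lem-cut}
Let $f$ be inductive and let $\varphi$ be $\Sigma^0_2(f)$. If $\varphi(0)$, $\neg\varphi(d)$, and $(\forall i<d)(\varphi(i)\to\varphi(i+1))$ hold, then $d$ bounds a $\Sigma^0_2(f)$ cut.
\end{Lemma}

\begin{proof}
Write $\varphi(i)$ as $\exists w\,\theta(i,w)$ with $\theta$ in $\Pi^0_1(f)$. Take the set of $i\leq d$ for which there is a coded sequence $(w_j:j\leq i)$ with $(\forall j\leq i)\theta(j,w_j)$.
\end{proof}

\subsection{Computations and lowness}

A computation with oracle $f\oplus\sigma$, where $\sigma$ is a string, runs for at most $|\sigma|$ steps. Its convergence is therefore decidable from $f$, and it persists when $\sigma$ is extended. For regular $g$, the expression $\Phi_e^{f\oplus g}(x)=v$ means that $\Phi_e^{f\oplus\sigma}(x)=v$ for some $\sigma\subset g$.

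We say that $g$ is \emph{low over $f$} if $f\oplus g$ is inductive and its jump $\{e:\Phi_e^{f\oplus g}(e)\da\}$ is $\Delta^0_2(f)$. `Low' means low over $0$. If $g$ is low over $f$, then every $\Pi^0_1(f\oplus g)$ predicate is $\Sigma^0_2(f)$. Hence $\Sigma^0_2(f\oplus g)=\Sigma^0_2(f)$, and $\bst$ relative to $f$ implies $\bst$ relative to $f\oplus g$.

\subsection{The principles}

$\rt$ says that every $c\colon[\Nb]^2\to2$ has an infinite homogeneous set. $\wo$ says that there is no infinite descending sequence in the usual system of notations for ordinals below $\varepsilon_0$. A function $g$ \emph{is $\dnr(k,f)$} if $g(e)<k$ and $g(e)\neq\Phi_e^f(e)$ for all $e$. Over $\rca$, the statement $\forall f\,\dnr(2,f)$ is equivalent to $\wkl$~\cite{JS}.

We need Friedberg's argument with an account of the induction that it uses. The proof is essentially that of~\cite[Theorem~2.7]{DHS}.

\begin{Theorem}\label{thm-friedberg}
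Let $f$ be inductive, $h\leqT f$, and $b\geq2$. Suppose that $d\geq1$ bounds no $\Sigma^0_2(f)$ cut. If $f$ computes a $\dnr(b^d,h)$ function, then $f$ computes a $\dnr(b,h)$ function.
\end{Theorem}

\begin{proof}
Reading numbers below $b^d$ as $d$-tuples of numbers below $b$, we obtain an $f$-recursive map $\vec y\mapsto(G_j(\vec y):j<d)$ from $\Nb^d$ to such tuples for which no $\vec y$ satisfies $(\forall j<d)(G_j(\vec y)=\Phi^h_{y_j}(y_j))$. For $i\leq d$, let $\varphi(i)$ say that some $\vec x\in\Nb^i$ has no extension $\vec y\in\Nb^d$ with $G_j(\vec y)=\Phi^h_{y_j}(y_j)$ for all $j$ such that $i\leq j<d$. This is $\Sigma^0_2(f)$, true at $0$, and false at $d$. By Lemma~\ref{lem-cut} there is an $i<d$ with $\varphi(i)$ and $\neg\varphi(i+1)$. Let $\vec x$ witness $\varphi(i)$. Given $x$, search for a $\vec y$ extending $\vec x^\smallfrown x$ with $G_j(\vec y)=\Phi^h_{y_j}(y_j)$ for all $j>i$, and output $G_i(\vec y)$. The search ends because $\varphi(i+1)$ fails, and the output is not $\Phi_x^h(x)$ by the choice of $\vec x$.
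\end{proof}

In particular, $\rca+\ist+\exists k\forall f\,\dnr(k,f)\vdash\wkl$. Our two main theorems mark the limits of this argument.
\begin{itemize}
\item Theorem~\ref{thm-threshold}: for low functions, the hypothesis on $d$ in Theorem~\ref{thm-friedberg} is necessary.
\item Theorem~\ref{thm-main}: there is a non-standard model of $\rca+\rt+\wo+\neg\wkl$ whose first-order part satisfies true arithmetic and in which $\forall f\,\dnr(k,f)$ holds for all non-standard $k$.
\end{itemize}
In Theorem~\ref{thm-main} no standard $k$ can be included. Neither can $\rt$ be replaced by Ramsey's theorem for pairs and arbitrarily many colors or by Ramsey's theorem for triples, because each of these implies $\ist$ (see~\cite{CJS}).

\section{Bushy trees and ranks}

In this section we fix an inductive $f$ and a $k\geq2$, and all strings belong to $k^{<\Nb}$.

\begin{Definition}[see~\cite{KM}]
A finite tree of extensions of $\sigma$ with root $\sigma$ is \emph{$m$-bushy above $\sigma$} if each of its nodes is a leaf or has at least $m$ immediate successors. A set $B$ of strings is \emph{$m$-big above $\sigma$} if it contains all the leaves of such a tree. Otherwise it is \emph{$m$-small above $\sigma$}.
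\end{Definition}

By $\bso$, bigness of a $\Sigma^0_1(f)$ set is a $\Sigma^0_1(f)$ property. A set that is small above $\sigma$ does not contain $\sigma$. The following facts are standard.

\begin{Lemma}\label{lem-bushy}
Let $B$ and $(C_v:v<b)$ be uniformly $\Sigma^0_1(f)$.
\begin{itemize}
\item[(i)] If $B$ is $m$-small above $\sigma$ and $T$ is $m$-bushy above $\sigma$, then $B$ is $m$-small above some leaf of $T$.
\item[(ii)] If each $C_v$ is $m$-small above $\sigma$, then $\bigcup_{v<b}C_v$ is $bm$-small above $\sigma$.
\end{itemize}
\end{Lemma}

\begin{proof}
If (i) fails, collect witnessing trees for the leaves by $\bso$ and attach them to $T$. The result shows that $B$ is $m$-big above $\sigma$. If (ii) fails, take a witnessing tree and label each leaf with a $v$ such that it lies in $C_v$. Working toward the root, give each other node a label carried by at least $m$ of its immediate successors. If the root has label $v$, then $C_v$ is $m$-big above $\sigma$.
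\end{proof}

\begin{Definition}
Let $B_0=\{\sigma:(\exists e<|\sigma|)(\sigma(e)=\Phi_e^f(e))\}$. A \emph{tree condition} is a triple $(\sigma,B,m)$ where $2\leq m\leq k$ and $B\supseteq B_0$ is a $\Sigma^0_1(f)$ set, closed under extension, that is $m$-small above $\sigma$. The condition $(\tau,B',m')$ \emph{extends} $(\sigma,B,m)$ if $\tau\supseteq\sigma$ and $B'\supseteq B$. A regular $g\colon\Nb\to k$ \emph{obeys} $(\sigma,B,m)$ if $\sigma\subset g$ and no initial segment of $g$ is in $B$.
\end{Definition}

The triple $(\emptyset,B_0,2)$ is a tree condition. Indeed, the values $\Phi_e^f(e)$ below the height of a given $2$-bushy tree are coded, and we can walk from its root to a leaf while avoiding them. A function that obeys a tree condition is $\dnr(k,f)$. If the strings in a chain of tree conditions have unbounded length, then their union obeys every condition in the chain.

\begin{Definition}
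Let $\Lambda$ be a recursive linear order in which every non-empty $\Sigma^0_1(f)$ set has a least element, such as $\Nb$. A \emph{rank} is a function of the form $\rho(\sigma)=\min_t\rho_t(\sigma)$, where $\rho_t(\sigma)\in\Lambda$ is an $f$-recursive function of $t$ and $\sigma$ that is non-increasing in $t$. It is \emph{monotone} if $\sigma\subseteq\tau$ implies $\rho(\tau)\leq\rho(\sigma)$.
\end{Definition}

The relations $\rho(\sigma)\leq\alpha$ and $\rho(\sigma)<\alpha$ are $\Sigma^0_1(f)$. We use two monotone ranks with values in $\Nb$.
\begin{itemize}
\item $\dv_a(\sigma)$ is the number of $e<a$ with $\Phi_e^{f\oplus\sigma}(e)\ua$.
\item For $h\leqT f$, say that $e$ \emph{$h$-errs on $\sigma$} if $\Phi_e^{f\oplus\sigma}(x)\da=\Phi_x^h(x)\da$ for some $x$. Then $\safe_a^h(\sigma)$ is the number of $e<a$ that do not $h$-err on $\sigma$.
\end{itemize}
A monotone rank can be made constant without increasing $m$.

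\begin{Lemma}\label{lem-freeze}
Let $(\sigma,B,m)$ be a tree condition, let $\rho$ be a monotone rank, and let $a\in\Nb$. There is a $\tau\supseteq\sigma$ with $|\tau|\geq a$ such that $(\tau,B\cup\{\eta:\rho(\eta)<\rho(\tau)\},m)$ is a tree condition. If $g$ obeys a condition of this form, then $\rho(g\restriction n)=\rho(\tau)$ for all $n\geq|\tau|$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem-bushy}(i), applied to a full $k$-branching tree, we may assume that $|\sigma|\geq a$. The set of $\alpha$ for which $B\cup\{\eta:\rho(\eta)\leq\alpha\}$ is $m$-big above $\sigma$ is $\Sigma^0_1(f)$ and contains $\rho(\sigma)$. Let $\alpha$ be its least element, and let $T$ be a witnessing tree.

The set $B'=B\cup\{\eta:\rho(\eta)<\alpha\}$ is $m$-small above $\sigma$. Otherwise, take a witnessing tree and a $t$ such that each leaf $\eta$ is in $B$ or has $\rho_t(\eta)<\alpha$. Some leaf is of the second kind, as $B$ is small, and the largest value of $\rho_t$ on such leaves contradicts the choice of $\alpha$.

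So $B'$ is $m$-small above some leaf $\tau$ of $T$. As $\tau\notin B'$, we have $\rho(\tau)=\alpha$. Monotonicity shows that $B'$ is closed under extension and gives the last assertion.
\end{proof}

Defeating a block of candidates for a $\dnr(b,h)$ function costs a factor of $b$, whatever the size of the block.

\begin{Lemma}\label{lem-avoid}
Suppose that $h\leqT f$, that $b\geq2$, and that $f$ computes no $\dnr(b,h)$ function. Let $(\sigma,B,m)$ be a tree condition with $bm\leq k$, and let $a\in\Nb$. There are $\tau\supseteq\sigma$, a finite set $K$, and a number $x$ such that every $e<a$ outside $K$ $h$-errs on $\tau$ and
\[
\bigl(\tau,\ B\cup\{\eta:(\exists e\in K)(\Phi_e^{f\oplus\eta}(x)\da<b)\},\ bm\bigr)
\]
is a tree condition. For any such $\tau$, $K$, and $x$, if $g$ obeys this condition, then no $\Phi_e^{f\oplus g}$ with $e<a$ is $\dnr(b,h)$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem-freeze} to $\safe_a^h$ to get $(\tau,B',m)$. Let $K$ be the set of $e<a$ that do not $h$-err on $\tau$, and let
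\[
C_{x,v}=B'\cup\{\eta:(\exists e\in K)(\Phi_e^{f\oplus\eta}(x)=v)\}.
\]
If some $e\in K$ $h$-errs on $\eta\supseteq\tau$, then $\safe_a^h(\eta)<\safe_a^h(\tau)$, so $\eta\in B'$. Therefore, when $\Phi_x^h(x)=v$, the sets $C_{x,v}$ and $B'$ agree above $\tau$, and $C_{x,v}$ is $m$-small above $\tau$. If every $x$ had a $v<b$ with $C_{x,v}$ $m$-big above $\tau$, then searching for one would compute a $\dnr(b,h)$ function from $f$. So for some $x$ all these sets are $m$-small above $\tau$, and Lemma~\ref{lem-bushy}(ii) gives the condition.

If $g$ obeys it and $e<a$, then either $e$ $h$-errs on an initial segment of $g$, or $e\in K$ and $\Phi_e^{f\oplus g}(x)$ has no value below $b$.
\end{proof}

\section{Low $\dnr(k,f)$ functions with the optimal bound}

The following theorem strengthens~\cite[Theorem~4.1]{DHS}. The bound is smaller, and neither countability nor $\bst$ is assumed.

\begin{Theorem}\label{thm-low}
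Suppose that
\begin{itemize}
\item $f$ is inductive and $d$ bounds a $\Sigma^0_2(f)$ cut;
\item $1\leq n\in\omega$, and for each $i<n$ we have $h_i\leqT f$ and $2\leq b_i\leq b$ such that $f$ computes no $\dnr(b_i,h_i)$ function;
\item $k\geq b^d$.
\end{itemize}
Then there is a $\dnr(k,f)$ function $g$, low over $f$, such that $f\oplus g$ computes no $\dnr(b_i,h_i)$ function for any $i<n$.
\end{Theorem}

\begin{proof}
Let $I_0$ be a $\Sigma^0_2(f)$ cut bounded by $d$, and let $I=\{s:ns+1\in I_0\}$. As $n$ is standard, $I$ is also a $\Sigma^0_2(f)$ cut bounded by $d$, and $2b^{ns}\leq k$ for $s\in I$. Write $s\in I$ as $\exists w\,\theta(s,w)$ with $\theta$ in $\Pi^0_1(f)$.

An \emph{$a$-step} from a tree condition consists of an extension as in Lemma~\ref{lem-freeze} for the rank $\dv_a$ and the length $a$, followed by extensions as in Lemma~\ref{lem-avoid} for $a$ and each $(b_i,h_i)$ in turn. It multiplies the third coordinate by at most $b^n$. A \emph{record} of the step is a code for the strings $\tau$, the sets $K$, and the numbers $x$ chosen, together with a stage by which the required errors have appeared. The record explicitly describes the sets added to $B$. Being a record of an $a$-step from a given condition is $\Pi^0_1(f)$, since the only undecidable clauses assert smallness.

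A \emph{run of length $s$} is a coded sequence $(z_j:j\leq s)$, with associated conditions $p_j=(\sigma_j,B_j,m_j)$, such that $z_0=0$, $p_0=(\emptyset,B_0,2)$, and, for $j<s$,
\begin{itemize}
\item $z_{j+1}$ is the least code of a pair consisting of a record of a $z_j$-step from $p_j$ and a $w$ with $\theta(j+1,w)$, and
\item $p_{j+1}$ is the result of this step.
\end{itemize}
Here $B_j$ is the union of $B_0$ with the sets described by $z_1,\dots,z_j$, so an index for $p_j$ is computed from the sequence. By $\bso$, being a run is the conjunction of a $\Pi^0_1(f)$ formula and a $\Sigma^0_1(f)$ formula. Of any two runs, one is an initial segment of the other. Let $I^*$ be the set of lengths of runs. Then $I^*\subseteq I$, and $I^*$ is a cut by Lemmas~\ref{lem-freeze} and~\ref{lem-avoid} and the $\Pi^0_1(f)$ least element principle.

\begin{Claim}
The numbers $z_s$ for $s\in I^*$ are unbounded.
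\end{Claim}

\begin{proof}[Proof of Claim]
All runs have length less than $d$. If the $z_s$ were bounded, then the codes of runs would be bounded, and the set of runs would be coded by bounded $\Sigma^0_1(f)$ comprehension. There would then be a longest run, although $I^*$ is a cut.
\end{proof}

As $|\sigma_{s+1}|\geq z_s$, the union $g=\bigcup_{s\in I^*}\sigma_s$ is total and regular, and it obeys every $p_s$. So $g$ is $\dnr(k,f)$. By the claim and Lemma~\ref{lem-avoid}, $f\oplus g$ computes no $\dnr(b_i,h_i)$ function. For $e<z_s$, Lemma~\ref{lem-freeze} gives
\[
\Phi_e^{f\oplus g}(e)\da\quad\text{if and only if}\quad\Phi_e^{f\oplus\sigma_{s+1}}(e)\da.
\]
Thus all initial segments of the jump of $f\oplus g$ are coded, which makes $f\oplus g$ inductive. Both membership and non-membership of $e$ in the jump are witnessed by a run of length $s+1$ with $z_s>e$, so the jump is $\Delta^0_2(f)$.
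\end{proof}

\begin{Theorem}\label{thm-threshold}
Let $f$ be inductive and let $2\leq b\leq k$. The following are equivalent.
\begin{itemize}
\item[(i)] $\lfloor\log_bk\rfloor$ bounds a $\Sigma^0_2(f)$ cut.
\item[(ii)] There is a $\dnr(k,f)$ function $g$, low over $f$, such that $f\oplus g$ computes no $\dnr(b,f)$ function.
\item[(iii)] There is a family $\cS\ni f$ of functions low over $f$ such that
\[
(\Nb,\cS)\models\rca+\forall h\,\dnr(k,h)+\neg\dnr(b,f).
\]
\end{itemize}
If $\bst$ holds relative to $f$, then the model in \textup{(iii)} satisfies $\bst$.
\end{Theorem}

\begin{proof}
Assume (i). Let $f_0=f$. For $m\in\omega$, let $f_{m+1}=f_m\oplus g_m$, where $g_m$ is given by Theorem~\ref{thm-low} for the oracle $f_m$ and the single pair $(b,f)$. Inductively, $\Sigma^0_2(f_m)=\Sigma^0_2(f)$ and $f_m$ computes no $\dnr(b,f)$ function. Also, $f_{m+1}$ computes a $\dnr(k,h)$ function for every $h\leqT f_m$. So the functions recursive in some $f_m$ witness (iii).

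Clearly (iii) implies (ii). Assume (ii), and let $d=\lfloor\log_bk\rfloor$. As $g$ is $\dnr(b^{d+1},f)$, Theorem~\ref{thm-friedberg} shows that $d+1$ bounds a $\Sigma^0_2(f\oplus g)$ cut. This cut is $\Sigma^0_2(f)$ and is bounded by $d$. The last assertion follows from lowness.
\end{proof}

Together with Lemma~\ref{lem-cut}, this gives a reversal over $\iso$.

\begin{Corollary}
A model of $\iso$ satisfies $\ist$ if and only if every low bounded diagonally non-recursive function on it computes a $2$-bounded one.
\end{Corollary}

If we give up lowness, an external $\omega$-sequence can take the place of the definable cut.

\begin{Proposition}\label{prop-external}
Let $J$ be a cut closed under multiplication, let $k\notin J$, and suppose that $\Nb$ and $J$ have cofinal $\omega$-sequences. Let $f$ be inductive and compute no $\dnr(b,0)$ function for any $b\in J$. Then there is a $\dnr(k,f)$ function $g$ such that $f\oplus g$ is inductive and computes no $\dnr(b,0)$ function for any $b\in J$. Given monotone ranks $(\rho^n:n\in\omega)$, we may also make each $\rho^n$ eventually constant along $g$.
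\end{Proposition}

\begin{proof}
Let $(a_n)$ and $(b_n)$ be increasing and cofinal in $\Nb$ and $J$, with $b_0\geq2$. Start from $(\emptyset,B_0,2)$. At step $n\in\omega$, apply Lemma~\ref{lem-freeze} with length $a_n$ to $\dv_{a_n}$ and to $\rho^n$, and then apply Lemma~\ref{lem-avoid} to $a_n$, $b_n$, and $h=0$. The third coordinate stays in $J$ and hence below $k$. Let $g$ be the union of the strings. As in the proof of Theorem~\ref{thm-low}, the initial segments of the jump of $f\oplus g$ are coded. The other conclusions are given by the two lemmas.
\end{proof}

We can now say exactly which sets of bounds occur in models of $\rca$.

\begin{Corollary}
Let $\Nb$ be a countable model of $\iso$ and let $J\subseteq\Nb$. There is a model $(\Nb,\cS)$ of $\rca+\neg\wkl$ in which $\forall f\,\dnr(k,f)$ holds exactly for $k\notin J$ if and only if $J$ is a cut closed under multiplication.
\end{Corollary}

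\begin{proof}
In such a model $J$ is an initial segment containing $2$, and it is closed under squaring by Theorem~\ref{thm-friedberg} with $d=2$. Conversely, if $J=\Nb$, take the recursive functions. Otherwise, start from $0$ and apply Proposition~\ref{prop-external} $\omega$ times, using each $k\notin J$ infinitely often. Take the functions recursive in one of the resulting oracles.
\end{proof}

\section{Homogeneous sets that avoid $\dnr(2,0)$ functions}\label{sec-ramsey}

Our goal in this section is the following theorem.

\begin{Theorem}\label{thm-main}
There is a countable model of $\rca+\rt+\wo$ such that
\begin{itemize}
\item its first-order part is a non-standard model of true arithmetic;
\item $\forall f\,\dnr(k,f)$ holds for every non-standard $k$;
\item $\dnr(2,0)$ fails.
\end{itemize}
In particular, $\rca+\rt+\exists k\forall f\,\dnr(k,f)\nvdash\wkl$.
\end{Theorem}

We first work over an uncountable first-order model, and we pass to a countable one at the end.

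\subsection{The first-order model}

Let $\Nb^*$ be an ultrapower of the standard model by a non-principal ultrafilter on $\omega$, and let $\nu\in\Nb^*$ be non-standard. For the rest of the section,
\[
\Nb=\{x\in\Nb^*:x\leq F(\nu)\text{ for some arithmetically definable }F\colon\omega\to\omega\}.
\]
For each formula and each such $F$, the least witnesses for parameters up to $F(n)$ are bounded by an arithmetically definable function of $n$. Thus $\Nb\prec\Nb^*$ by the Tarski--Vaught test, and $\Nb$ satisfies true arithmetic. There are countably many $F$, so we may fix an increasing sequence $(a_n:n\in\omega)$ cofinal in $\Nb$.

\begin{Lemma}\label{lem-bounding}
If $f\colon\Nb\to\Nb$ is inductive, then $\bst$ holds relative to $f$.
\end{Lemma}

\begin{proof}
It suffices to prove $\Pi^0_1(f)$ bounding. Suppose that $(\forall x<a)\exists y\,\theta(x,y)$, where $\theta$ is $\Pi^0_1(f)$. The sets $D_n=\{x<a:(\forall y<a_n)\neg\theta(x,y)\}$ for $n\in\omega$ are bounded and $\Sigma^0_1(f)$, hence coded. They decrease and have empty intersection. As $\Nb^*$ is $\aleph_1$-saturated and $\Nb$ is an initial segment of it, some $D_n$ is empty.
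\end{proof}

\begin{Definition}
An oracle $f$ is \emph{tame} if it is inductive and every non-empty $\Sigma^0_1(f)$ set of notations below $\varepsilon_0$ has a least element in the ordering of the notations. It is \emph{good} if it is tame and computes no $\dnr(2,0)$ function.
\end{Definition}

The oracle $0$ is good because $\Nb$ satisfies true arithmetic. By Theorem~\ref{thm-friedberg}, a good oracle computes no $\dnr(b,0)$ function for any standard $b$. Over a tame oracle, ranks may take values in $\varepsilon_0$.

We write $\om$ for the notation of the first infinite ordinal, and we put $\om_0=1$ and $\om_{a+1}=\om^{\om_a}$ for $a\in\Nb$. \emph{All sums of ordinals are natural sums.} They are strictly increasing in each summand, and a finite sum of terms $\om^\beta$ with $\beta<\alpha$ is less than $\om^\alpha$. For tame $f$, let $W_e^\sigma$ be the set of notations $\alpha$ with code less than $|\sigma|$ such that $\Phi_e^{f\oplus\sigma}(\alpha)\da$. Define the monotone rank
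\[
\ord_a(\sigma)=\sum_{e<a}\min\bigl(W_e^\sigma\cup\{\om_a\}\bigr).
\]

\begin{Lemma}\label{lem-tame}
Let $f$ be tame and let $g$ be regular. If $\ord_a$ is eventually constant along $g$ for unboundedly many $a$, then $f\oplus g$ is tame.
\end{Lemma}

\begin{proof}
The summands are non-increasing along $g$, so if $\ord_a$ is constant from $\sigma\subset g$ on, then so is each summand. Let $X$ be a non-empty $\Sigma^0_1(f\oplus g)$ set of notations, say the domain of $\Phi_e^{f\oplus g}$. Choose such $a$ and $\sigma$ with $a>e$ and with $\om_a$ above some member of $X$. Then the $e$th summand of $\ord_a(\sigma)$ is the least element of $X$.

Now let $\varphi(x)$ be $\Sigma^0_1(f\oplus g)$ and let $r\in\Nb$. There is a recursive map $x\mapsto e(x)$ such that $\Phi_{e(x)}^{f\oplus g}$ converges on the notation for zero exactly when $\varphi(x)$ holds. Choose $a$ and $\sigma$ as above with $a>e(x)$ for all $x<r$. For $x<r$, $\varphi(x)$ holds exactly when summand $e(x)$ of $\ord_a(\sigma)$ is zero. So $\{x<r:\varphi(x)\}$ is coded, and $f\oplus g$ is inductive.
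\end{proof}

\begin{Proposition}\label{prop-gooddnr}
If $f$ is good and $k$ is non-standard, then $f\oplus g$ is good for some $\dnr(k,f)$ function $g$.
\end{Proposition}

\begin{proof}
Apply Proposition~\ref{prop-external} with $J=\omega$ and $\rho^n=\ord_{a_n}$, and then apply Lemma~\ref{lem-tame}.
\end{proof}

\subsection{Adding a homogeneous set}

\begin{Proposition}\label{prop-goodrt}
If $f$ is good and $c\colon[\Nb]^2\to2$ is $f$-recursive, then $f\oplus H$ is good for some infinite homogeneous set $H$.
\end{Proposition}

Fix $f$ and $c$. A set is \emph{$i$-homogeneous} if all its pairs have color $i$, so a set with at most one element is homogeneous for both colors. When a finite set $F$ is used as an oracle or as the argument of a rank, it stands for its characteristic string of length $\max F+1$, or for the empty string if $F=\emptyset$.

\begin{Definition}{\ }
\begin{itemize}
\item A \emph{part} is a triple $p=(F^0,F^1,\cB)$, where the \emph{stems} $F^0$ and $F^1$ are finite sets and $\cB$ is a $\Sigma^0_1(f)$ family of finite sets that is closed under finite supersets. The part \emph{allows} a finite set $Z$ if $F^0\cup F^1\cup Z\notin\cB$.
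\item Parts $p_j=(F_j^0,F_j^1,\cB_j)$, $j<s$, \emph{cover} a set $R$ if for every $t$ there is a partition $(Z_j:j<s)$ of $R\cap[0,t)$ such that each $p_j$ allows $Z_j$. Pieces of partitions may be empty.
\item A \emph{Ramsey condition} consists of an infinite $f$-recursive \emph{reservoir} $R$ and a \emph{standard} number of parts that cover $R$, such that for all $j$, $i$, and $y\in R$,
\begin{equation}\label{eq-hom}
F_j^i\subseteq[0,y)\quad\text{and}\quad F_j^i\cup\{y\}\text{ is $i$-homogeneous.}
\end{equation}
\item An \emph{extension} of this condition is a Ramsey condition with reservoir contained in $R$, each of whose parts is assigned a \emph{parent} $p_j$. The stems of the part must come from those of $p_j$ by adding elements of $R$, and its family must contain $\cB_j$.
\end{itemize}
\end{Definition}

Subsets of allowed sets are allowed. So in verifying a cover the $Z_j$ need not be disjoint, and every part of a Ramsey condition allows $\emptyset$. For $f$-recursive $R$, failure to cover $R$ is $\Sigma^0_1(f)$ by $\bso$, uniformly in indices for the parts.

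Given a reservoir $R$, a part $p=(F^0,F^1,\cB)$, a \emph{side} $i<2$, and a $\Sigma^0_1(f)$ property $P$ of finite sets, let $p[i,P]$ be the part with the same stems and with the family
\[
\cB\cup\{Y:P(F^i\cup E)\text{ holds for some $i$-homogeneous }E\subseteq Y\cap R\}.
\]
The stems are disjoint from $R$. Thus $p[i,P]$ allows $Z\subseteq R$ exactly when $p$ allows $Z$ and no $i$-homogeneous $E\subseteq Z$ satisfies $P(F^i\cup E)$. We say that $p$ \emph{forbids $P$ on side $i$} if $p[i,P]=p$. Suppose that this is so, and that $G$ is the stem on side $i$ of a descendant of $p$ in a later condition. That descendant allows $\emptyset$, and $G\setminus F^i$ is an $i$-homogeneous subset of $R$. Hence
\begin{equation}\label{eq-persist}
P(F^i\cup E)\text{ fails for every }E\subseteq G\setminus F^i.
\end{equation}

The next lemma is the counterpart of Lemma~\ref{lem-freeze}. The stems may be extended a non-standard number of times in its proof, but the parts are split only once.

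\begin{Lemma}\label{lem-settle}
Let $\rho$ be a rank with values in $\varepsilon_0$. Every Ramsey condition has an extension in which each part $(F^0,F^1,\cB)$ forbids, on some side $i$, the property $\rho(\cdot)<\rho(F^i)$.
\end{Lemma}

\begin{proof}
Let the condition have reservoir $R$ and families $\cB_j$ for $j<s$. Let $\cB_{j,t}$ consist of the finite supersets of sets enumerated into $\cB_j$ by stage $t$. For a binary string $\pi$, put
\[
R_\pi=\{y\in R:y\geq|\pi|\text{ and }(\forall x<|\pi|)(c(x,y)=\pi(x))\}.
\]
A \emph{state} $S$ consists of a binary string $\pi$ and finite sets $F_j^i$ for $j<s$ and $i<2$. Its parts are $p_j^S=(F_j^0,F_j^1,\cB_j)$, and we put $\|S\|_t=\sum_{j,i}\rho_t(F_j^i)$. For $t\geq|\pi|$, we make three definitions.
\begin{itemize}
\item A \emph{$t$-move} is a triple $(j,i,E)$ such that $E\subseteq R_\pi\cap[0,t)$ is $i$-homogeneous and $\rho_t(F_j^i\cup E)<\rho_t(F_j^i)$.
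\item A partition $(Z_j^i:j<s,\ i<2)$ of $R_\pi\cap[0,t)$ is \emph{$t$-quiet} if $F_j^0\cup F_j^1\cup Z_j^0\cup Z_j^1\notin\cB_{j,t}$ for all $j$ and there is no $t$-move $(j,i,E)$ with $E\subseteq Z_j^i$.
\item A \emph{$t$-successor} of $S$ is obtained by choosing a $t$-move $(j,i,E)$, replacing $F_j^i$ by $F_j^i\cup E$, and replacing $\pi$ by an extension of length $t$ that has value $i$ throughout $E$.
\end{itemize}

Define finite sets $L_t$ of states by primitive recursion in $f$. The only member of $L_0$ consists of the empty string and the given stems. Obtain $L_{t+1}$ from $L_t$ by replacing each state that has no $t$-quiet partition by all of its $t$-successors. By $\Pi^0_1(f)$ induction, every state in $L_t$ has $|\pi|\leq t$ and satisfies~\eqref{eq-hom} for $y\in R_\pi$.

Let $w_t=\sum_{S\in L_t}\om^{\|S\|_t}$. A $t$-successor $S'$ of $S$ has $\|S'\|_{t+1}\leq\|S'\|_t<\|S\|_t$. Therefore $w_{t+1}\leq w_t$, and the inequality is strict if a state is replaced or if $\|S\|_{t+1}<\|S\|_t$ for some $S\in L_t$. As $f$ is tame, $w_t$ attains its least value at some $t^*$. Put $L=L_{t^*}$. For all $t\geq t^*$, every state in $L$ has a $t$-quiet partition, and $\rho_t$ agrees with $\rho$ on its stems.

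\begin{Claim}
For some $S\in L$, the set $R_\pi$ is infinite and is covered by the parts $p_j^S$.
\end{Claim}

\begin{proof}[Proof of Claim]
Suppose not. Then for each $S\in L$ there is a $z$ such that either $R_\pi\subseteq[0,z)$ or $R_\pi\cap[0,z)$ has no partition into sets allowed by the $p_j^S$. By Lemma~\ref{lem-bounding}, one $z$ works for all $S\in L$. Choose $y\in R$ with $y>z$ and $y>t^*$, and choose a partition $(Z_j:j<s)$ of $R\cap[0,y)$ into sets allowed by the original parts.

We show by induction on $t\leq t^*$ that $L_t$ contains a state such that $y\in R_\pi$ and, for each $j$, all elements added to the two stems of part $j$ lie in $Z_j$. This is clear for $t=0$. Suppose that $S\in L_t$ is such a state and that it is replaced in $L_{t+1}$. Consider the partition
\[
Z_j^i=\{x\in Z_j\cap R_\pi\cap[0,t):c(x,y)=i\}.
\]
It is not $t$-quiet. The set $F_j^0\cup F_j^1\cup Z_j^0\cup Z_j^1$ is contained in the union of $Z_j$ and the original stems of part $j$, so it is not in $\cB_j$. Hence there is a $t$-move $(j,i,E)$ with $E\subseteq Z_j^i$. This move and the string $(c(x,y):x<t)$ give the required successor.

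For the resulting $S\in L$, the set $R_\pi$ contains $y>z$, and each $p_j^S$ allows $Z_j\cap R_\pi\cap[0,z)$. This contradicts the choice of $z$.
\end{proof}

Fix $S$ as in the claim, and put $\alpha_j^i=\rho(F_j^i)$. Take the reservoir $R_\pi$ and the $2s$ parts $p_j^S[i,\rho(\cdot)<\alpha_j^i]$, with the original part $j$ as parent. It remains to see that these parts cover $R_\pi$. Let $r$ be any number above all the stems. Choose $t\geq\max\{r,t^*\}$ so large that, for all $Y\subseteq[0,r)$ and all $j$ and $i$, $Y\in\cB_j$ implies $Y\in\cB_{j,t}$, and $\rho(Y)<\alpha_j^i$ implies $\rho_t(Y)<\alpha_j^i$. If $(Z_j^i)$ is $t$-quiet for $S$, then the new part indexed by $(j,i)$ allows $Z_j^i\cap[0,r)$.
\end{proof}

The counterpart of Lemma~\ref{lem-avoid} is a form of Liu's intersection argument.

\begin{Lemma}\label{lem-cross}
Let $R$ and $(p_j:j<s)$ form a Ramsey condition. Suppose that for each $j$ we have a side $i_j$ and a finite set $K_j$ such that $p_j$ forbids ``some $e\in K_j$ $0$-errs on $F$'' on side $i_j$. Then there is an extension with reservoir $R$ in which each part has the same stems as its parent $p_j$ and, for some $x$, forbids
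\[
(\exists e\in K_j)(\Phi_e^{f\oplus F}(x)\da<2)
\]
on side $i_j$.
\end{Lemma}

\begin{proof}
Let $\delta(u,v)$ be $1$ if $u=v$ and $0$ otherwise. Choose a recursive function $x(z,v)$ such that $\Phi^0_{x(z,v)}(x(z,v))=\delta(u,v)$ whenever $\Phi_z^0(z)=u$. For $z\in\Nb$ and $u\leq s$, let $P_j^{z,u}(F)$ be the property
\[
(\exists e\in K_j)(\exists v\leq s)\bigl(\Phi_e^{f\oplus F}(x(z,v))=\delta(u,v)\bigr).
\]
Let $Q(z,u)$ say that the parts $p_j[i_j,P_j^{z,u}]$, $j<s$, cover $R$.

If $\Phi_z^0(z)=u$, then $P_j^{z,u}(F)$ implies that some $e\in K_j$ $0$-errs on $F$. In that case $p_j[i_j,P_j^{z,u}]=p_j$ for all $j$, so $Q(z,u)$ holds. The negation of $Q$ is $\Sigma^0_1(f)$. If every $z$ had a $u\leq s$ with $\neg Q(z,u)$, then $f$ would compute a $\dnr(s+1,0)$ function. This is impossible because $f$ is good and $s$ is standard. So we may fix a $z$ such that $Q(z,u)$ holds for all $u\leq s$.

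For $j<s$ and $u<v\leq s$, take the part
\[
p_{j,u,v}=p_j[i_j,P_j^{z,u}\vee P_j^{z,v}]
\]
with parent $p_j$. At the input $x(z,u)$, the first disjunct rules out the value $1$ and the second rules out the value $0$, for every $e\in K_j$.

To see that these parts cover $R$, fix $t$. For each $u\leq s$, let $(Z_j^u:j<s)$ be a partition of $R\cap[0,t)$ provided by $Q(z,u)$. Then $p_{j,u,v}$ allows $Z_j^u\cap Z_j^v$. There are $s+1$ partitions with $s$ pieces each, so every element of $R\cap[0,t)$ lies in one of these intersections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-goodrt}]
Begin with the reservoir $\Nb$ and the single part $(\emptyset,\emptyset,\emptyset)$. At step $n\in\omega$, write $a=a_n$ and consider the rank
\[
\rho(F)=\ord_a(F)+\safe_a^0(F)+\lambda_a(F),
\]
where $\lambda_a(F)$ is $1$ if $F\subseteq[0,a]$ and $0$ otherwise. None of the three summands increases when larger elements are added to $F$. Extend the current condition as follows.
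\begin{itemize}
\item[(a)] Remove $[0,a]$ from the reservoir and apply Lemma~\ref{lem-settle} to $\rho$. For each part, fix a side $i$ as in that lemma and call it \emph{active}.
\item[(b)] Delete each part whose active stem $F^i$ is contained in $[0,a]$. For such a part, $\rho(F^i\cup\{y\})<\rho(F^i)$ for all $y$ in the reservoir, so it allows no non-empty subset of the reservoir. Thus the remaining parts still form a cover, and at least one part remains.
\item[(c)] For each remaining part $p_j$, let $K_j$ be the set of $e<a$ that do not $0$-err on its active stem. An error by a member of $K_j$ on an extension of that stem lowers $\rho$, so it is forbidden on the active side. Apply Lemma~\ref{lem-cross}. Each new part inherits its parent's active side.
\end{itemize}

The parts present at the ends of the steps form a tree under descent. It has height $\omega$, and its levels are non-empty and of standard finite size. By K\"onig's lemma, applied outside the model, it has an infinite path. Some side $i$ is active at infinitely many steps along this path. Let $H$ be the union of the stems on side $i$ along the path. These stems are $i$-homogeneous and each is an initial segment of the next. By (b) they are unbounded. So $H$ is infinite, homogeneous, and regular.

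Let $n$ be a step at which side $i$ is active, and let $F$ be the stem at the end of that step. By~\eqref{eq-persist}, $\rho(H\cap[0,y])\geq\rho(F)$ for all $y\geq\max F$. Hence $\ord_{a_n}$ is eventually constant along $H$. Moreover, each $e<a_n$ either $0$-errs on $F$ or, by (c) and~\eqref{eq-persist}, has an $x$ at which $\Phi_e^{f\oplus H}(x)$ has no value below $2$. These conclusions hold for infinitely many $n$. So $f\oplus H$ is tame by Lemma~\ref{lem-tame}, and it computes no $\dnr(2,0)$ function.
\end{proof}

\subsection{The second-order model}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\mathcal G$ be the family of all good oracles on $\Nb$. Take a countable elementary substructure $(\Nb_0,\mathcal G_0)$ of the two-sorted structure $(\Nb,\mathcal G)$ with $\nu\in\Nb_0$, and identify each member of $\mathcal G_0$ with its restriction to $\Nb_0$. Then $\Nb_0$ is a non-standard model of true arithmetic, and every member of $\mathcal G_0$ is good over $\Nb_0$. Proposition~\ref{prop-goodrt} is expressed by a sentence about $(\Nb,\mathcal G)$. So is Proposition~\ref{prop-gooddnr} for each fixed non-standard parameter $k\in\Nb_0$. Both therefore hold in $(\Nb_0,\mathcal G_0)$.

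By countability, we can choose $f_0\leqT f_1\leqT\cdots$ in $\mathcal G_0$ such that, for every $m\in\omega$,
\begin{itemize}
\item each $f_m$-recursive $2$-coloring of pairs has an infinite homogeneous set recursive in a later oracle, and
\item for each non-standard $k\in\Nb_0$, a later oracle computes a $\dnr(k,f_m)$ function.
\end{itemize}
Let $\cS$ consist of the functions recursive in some $f_m$. As each $f_m$ is tame, $(\Nb_0,\cS)\models\rca+\wo$. The two items give $\rt$ and $\forall f\,\dnr(k,f)$ for every non-standard $k$. No $f_m$ computes a $\dnr(2,0)$ function, so $\dnr(2,0)$ and $\wkl$ fail.
\end{proof}

\section{Observations concerning narrow trees and the size of the bound}

Let $\bwkl$ say that an infinite binary tree has a path whenever the sizes of its levels are bounded. This principle was studied by Simpson and Yokoyama~\cite{SY} and, in an equivalent form, in connection with B\"uchi's decidability theorem~\cite{KMPS}. It follows from $\wkl$ and also from $\ist$, but it is not provable in $\rca$~\cite{SY}. It is exactly what bounded diagonally non-recursive functions lack.

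\begin{Proposition}[$\rca$]
$\wkl$ is equivalent to the conjunction of $\forall f\exists k\,\dnr(k,f)$ and $\bwkl$.
\end{Proposition}

\begin{proof}
The forward direction is clear. Let $T$ be an infinite binary tree and let $g$ be $\dnr(k,T)$ with $k\geq2$. We find an infinite subtree with fewer than $k$ nodes on each level. Call $\sigma\in T$ \emph{dead} if it has no extension in $T$ of some length $n\geq|\sigma|$, and call it \emph{alive} otherwise.

Given a list of distinct nodes $\sigma_0,\dots,\sigma_{k-1}$, compute an index $e$ such that $\Phi_e^T(e)$ searches for an $i<k$ for which all $\sigma_j$ with $j\neq i$ are dead, and outputs it. If $\sigma_i$ is the only node of the list that is alive, then $\Phi_e^T(e)=i$, so $g(e)\neq i$. Thus deleting $\sigma_{g(e)}$ never removes the last node of the list that is alive.

Build the subtree from the root, level by level. Take all immediate successors in $T$ of the nodes on the current level, and apply the deletion rule to the first $k$ of them for as long as at least $k$ remain. By $\Pi^0_1$ induction, every level contains a node that is alive. So the subtree is infinite, and $\bwkl$ gives a path.
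\end{proof}

Hence $\bwkl$ fails in the model of Theorem~\ref{thm-main}.

\begin{Corollary}
$\rca+\rt+\wo+\exists k\forall f\,\dnr(k,f)\nvdash\bwkl$.
\end{Corollary}

The model of Section~\ref{sec-ramsey} also turns the threshold of Theorem~\ref{thm-threshold} into a statement about provability.

\begin{Proposition}\label{prop-poly}
Let $F\colon\omega\to\omega$ be arithmetically definable. Then $\rca+\bst$ together with true first-order arithmetic proves
\[
(\forall b\geq2)\bigl(\forall f\,\dnr(F(b),f)\to\forall f\,\dnr(b,f)\bigr)
\]
if and only if there is an $n\in\omega$ such that $F(b)\leq b^n$ for all $b\geq2$.
\end{Proposition}

\begin{proof}
If there is such an $n$, apply Theorem~\ref{thm-friedberg} with $d=n+1$. Otherwise, by elementarity, the model $\Nb$ of Section~\ref{sec-ramsey} contains a $b\geq2$ with $F(b)>b^\nu$. Let $J=\{x:x\leq b^n\text{ for some }n\in\omega\}$ and let $k=F(b)$. Starting from $0$, apply Proposition~\ref{prop-external} $\omega$ times. The resulting oracles generate a model of $\rca+\forall f\,\dnr(k,f)+\neg\dnr(b,0)$, which satisfies $\bst$ by Lemma~\ref{lem-bounding}.
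\end{proof}

We have not determined whether this polynomial threshold survives the addition of $\rt$. The direct analog of Lemma~\ref{lem-cross} for $b$-valued functionals intersects $b$ partitions at a time. The number of parts is then exponential in $b$, so it can leave a cut that is closed only under multiplication.

\begin{Question}
Does Proposition~\ref{prop-poly} hold with $\rt$ in place of $\bst$? In particular, does $\rca+\rt$ prove $(\forall b\geq2)(\forall f\,\dnr(2^b,f)\to\forall f\,\dnr(b,f))$?
\end{Question}

For the same reason, our method does not add $\rt$ to the other separation of Dorais, Hirst, and Shafer~\cite[Theorem~4.9]{DHS}.

\begin{Question}
Does $\forall f\exists k\,\dnr(k,f)$ imply $\exists k\forall f\,\dnr(k,f)$ over $\rca+\rt$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{AKLS} K.~Ambos-Spies, B.~Kjos-Hanssen, S.~Lempp, and T.~A. Slaman, \emph{Comparing DNR and WWKL}, Journal of Symbolic Logic \textbf{69} (2004), 1089--1104.

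\bibitem{CJS} P.~A. Cholak, C.~G. Jockusch, Jr., and T.~A. Slaman, \emph{On the strength of Ramsey's theorem for pairs}, Journal of Symbolic Logic \textbf{66} (2001), 1--55.

\bibitem{CSY1} C.~T. Chong, T.~A. Slaman, and Y.~Yang, \emph{The metamathematics of stable Ramsey's theorem for pairs}, Journal of the American Mathematical Society \textbf{27} (2014), 863--892.

\bibitem{CSY2} C.~T. Chong, T.~A. Slaman, and Y.~Yang, \emph{The inductive strength of Ramsey's theorem for pairs}, Advances in Mathematics \textbf{308} (2017), 121--141.

\bibitem{DHS} F.~G. Dorais, J.~L. Hirst, and P.~Shafer, \emph{Comparing the strength of diagonally non-recursive functions in the absence of $\Sigma^0_2$ induction}, Journal of Symbolic Logic \textbf{80} (2015), 1211--1235. Numbering as in arXiv:1401.3823.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer-Verlag, 1998.

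\bibitem{Hirst} J.~L. Hirst, \emph{Combinatorics in Subsystems of Second Order Arithmetic}, Ph.D. thesis, Pennsylvania State University, 1987.

\bibitem{Jockusch} C.~G. Jockusch, Jr., \emph{Degrees of functions with no fixed points}, Logic, Methodology and Philosophy of Science VIII, 1989, 191--201.

\bibitem{JS} C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Transactions of the American Mathematical Society \textbf{173} (1972), 33--56.

\bibitem{KM} M.~Khan and J.~S. Miller, \emph{Forcing with bushy trees}, Bulletin of Symbolic Logic \textbf{23} (2017), 160--180.

\bibitem{KMPS} L.~A. Ko{\l}odziejczyk, H.~Michalewski, C.~Pradic, and M.~Skrzypczak, \emph{The logical strength of B\"uchi's decidability theorem}, arXiv:1608.07514.

\bibitem{KL} M.~Kumabe and A.~E.~M. Lewis, \emph{A fixed-point-free minimal degree}, Journal of the London Mathematical Society \textbf{80} (2009), 785--797.

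\bibitem{LPY} Q.~Le Hou\'erou, L.~Levy Patey, and K.~Yokoyama, \emph{Conservation of Ramsey's theorem for pairs and well-foundedness}, arXiv:2402.11616.

\bibitem{Liu} J.~Liu, \emph{$\mathrm{RT}^2_2$ does not imply $\mathrm{WKL}_0$}, Journal of Symbolic Logic \textbf{77} (2012), 609--620.

\bibitem{SS} D.~Seetapun and T.~A. Slaman, \emph{On the strength of Ramsey's theorem}, Notre Dame Journal of Formal Logic \textbf{36} (1995), 570--582.

\bibitem{Simpson} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{SY} S.~G. Simpson and K.~Yokoyama, \emph{Very weak fragments of weak K\H{o}nig's lemma}, arXiv:2101.00636.

\bibitem{Tolstoy} L.~Tolstoy, \emph{Anna Karenina}, 1878.

\end{thebibliography}

\end{document}
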